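# Quantum hyperbolic invariants determine scissors congruence classes, but not conversely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Benedetti asked whether the quantum hyperbolic invariants $H_N(M)$ of a cusped hyperbolic 3-manifold depend only on its scissors congruence class, and conjectured that their dominant term does. We show that the dependence runs the other way. For every weakly-gentle $M$, the invariant $H_p(M)$ is nonzero for all large primes $p$. Two such manifolds are scissors congruent exactly when the ratio of their invariants lies in an explicit Kummer field. Hence the invariants determine the volume, the Chern–Simons invariant modulo $\pi^2\mathbb Q$, and the manifold up to finitely many possibilities. On the other hand, two four-fold covers of the figure-eight knot complement have the same decorated class and different exponential growth rates. This answers the question negatively and disproves the conjecture.

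**Keywords:** dilogarithms, state sum invariants, scissors congruences, Bloch group, Volume Conjecture.

## 1 Introduction

Kashaev's Volume Conjecture [K1] predicts that certain quantum invariants, computed by finite sums at roots of unity, know the hyperbolic volume. It makes two assertions. The qualitative one is that the invariants determine the volume. The quantitative one is that they do so through their growth rate. The usual approach to the first goes through the second, which has been verified only for particular families.

In [BB1], Baseilhac and Benedetti attached to a cusped hyperbolic manifold $M$ a sequence of *quantum hyperbolic invariants* (QHI) $H_N(M)$, with $N>1$ odd. These are state sums of matrix dilogarithms, supported by the same triangulations that compute the volume and the Chern–Simons invariant. The classical invariants factor through a scissors congruence class. The authors asked whether the QHI do too [BB1, Question 7.8]. As a step towards their Volume Conjecture, they conjectured that the dominant term of $H_N(M)$ does [BB1, Conjecture 7.9].

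Our first aim is to prove the qualitative assertion for the QHI of all weakly-gentle manifolds, the class for which that conjecture is stated. The invariants are algebraic numbers, and we study them at a prime $N=p$ in the $p$-adic topology. There a stationary phase formula holds with a single critical point, the complete hyperbolic structure. Its Hessian is nondegenerate by infinitesimal rigidity, so $H_p(M)\neq0$. A theorem of Calegari, Garoufalidis and Zagier [CGZ] then recovers the scissors congruence class from the class of $H_p(M)^p$ modulo $p$th powers.

Afterwards we turn to the archimedean size of the QHI for manifolds made of regular ideal tetrahedra. The growth rate turns out to depend on whether the holonomy has a lift to $GL(2,\mathbb C)$ that is unipotent on the cusps. Scissors congruence does not see this condition, and this gives the counterexample. We do not prove the quantitative assertion for general manifolds.

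Several ideas come from earlier work. The link between quantum invariants at prime roots of unity and stationary phase expansions goes back to Ohtsuki [O] and Rozansky [Ro]. Dimofte and Garoufalidis [DG] studied the arithmetic of closely related sums built from Neumann–Zagier data. The units of [CGZ] were introduced to explain such phenomena, and $p$-adic congruences for those sums are developed in [GSWZ]. These invariants are expected to be closely related to the QHI (see [GY]); we work with the QHI directly. Our face variables are a form of Kashaev's ratio coordinates [K2] and of Ptolemy coordinates [GTZ]. Finally, Baseilhac and Ben Aribi [BA] proved that for the figure-eight knot complement the growth rate is the volume or zero according to a parity. Our lifting condition generalizes that parity.

### 1.1 Description of the paper

Section 2 recalls the invariants and states the results. Section 3 writes the state sums as Gaussian sums and proves that their Hessian is nondegenerate. Section 4 contains the $p$-adic stationary phase formula, and Section 5 deduces the first main theorem. Section 6 treats regular triangulations and the counterexample. We end with two open problems.

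## 2 Statements of the main results

### 2.1 The invariants

A *cusped manifold* $M$ is an oriented, noncompact, complete hyperbolic 3-manifold of finite volume. Let $T$ be an ideal triangulation of $M$ with $n$ tetrahedra and a global branching. Each tetrahedron $\Delta$ then has ordered vertices $0,1,2,3$, faces $F_i$ opposite to them, and a sign $*=*_\Delta=\pm1$. If a face is $F_i$ in $\Delta$ and $F_j$ in $\Delta'$, then
$$*_\Delta(-1)^i=-*_{\Delta'}(-1)^j. \tag{1}$$

We assume that the complete structure gives every tetrahedron a cross-ratio $w_0\neq0,1,\infty$. The moduli
$$w_0,\qquad w_1=\frac1{1-w_0},\qquad w_2=1-\frac1{w_0}$$
sit on the pairs of edges $\{01,23\}$, $\{12,03\}$ and $\{02,13\}$ respectively. They are algebraic numbers, and the product of the $w_j^{\,*}$ around each edge is $1$.

Every *weakly-gentle* manifold [BB1, Definition 6.2] comes with such a triangulation, and this is all we use about these manifolds. No cusped manifold that fails to be weakly-gentle is known to us.

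Fix a normalized flattening $f$ and integral charge $c$ as in [BB1]. For $N=2m+1$ put
$$\zeta=e^{2\pi i/N},\qquad \zeta^{1/2}:=\zeta^{m+1},\qquad w_j'=\exp\frac{\log w_j+(f_j-*c_j)(N+1)\pi i}{N},$$
so that $(w_j')^N=w_j$. Define $N$-periodic functions by
$$\omega_\Delta(k)=\prod_{j=1}^k\frac1{w_1'(1-w_0'\zeta^j)}\quad(*=1),\qquad \omega_\Delta(k)=\prod_{j=1}^k w_1'(1-w_0'\zeta^{j-1})\quad(*=-1).$$
Put $g(z)=\prod_{j=1}^{N-1}(1-z\zeta^{-j})^{j/N}$ and $h(z)=g(z)/g(1)$.

A state $x$ assigns an element of $\mathbb Z/N$ to each face. On a given tetrahedron write $x_i=x(F_i)$. By [BB1, Section 2.1.2 and Proposition 8.6], the corresponding entry of the matrix dilogarithm is
$$\lambda_\Delta\,h(w_0')^{*}\;\zeta^{*(x_0x_3+x_3^2/2)}\;\omega_\Delta(x_2-x_3)\;\delta(x_0+x_2-x_1). \tag{2}$$
Here $\delta$ is the Kronecker symbol modulo $N$. The scalar $\lambda_\Delta$ is $\big((w_0')^{-c_1}(w_1')^{c_0}\big)^m$, multiplied by $(1-w_0)/\big(N(1-w_0')\big)$ when $*=-1$.

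The invariant $H_N(M)$ is the sum over all states of the product of the entries (2). It is well defined up to $2N$th roots of unity [BB1, Theorem 6.6].

### 2.2 The invariants determine the class

Let $\mathcal P(\mathbb C)$ be the pre-Bloch group. The *scissors congruence class*, or Bloch invariant [NY], of $M$ is
$$\beta(M)=\sum_\Delta *\,[w_0]\in\mathcal P(\mathbb C).$$
It determines $\mathrm{Vol}(M)$, and $\mathrm{CS}(M)$ modulo $\pi^2\mathbb Q$.

For a number field $F\subset\mathbb C$ and a prime $p$, let $\mathbb K_p$ be the field generated by all $p$th roots of all elements of $F$. It contains the $2p$th roots of unity.

**Theorem 2.1.** *Let $M$ and $M'$ be weakly-gentle cusped manifolds, and let $F$ be a number field containing the moduli of their triangulations. For all but finitely many primes $p$:*

1. *$H_p(M)\neq0$ and $H_p(M')\neq0$.*
2. *$H_p(M)/H_p(M')\in\mathbb K_p$ if and only if $\beta(M)=\beta(M')$.*

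So the QHI, taken modulo $\mathbb K_p^\times$, are complete invariants of the scissors congruence class.

**Corollary 2.2.** *Suppose that $H_p(M)=H_p(M')$, up to the phase ambiguity, for infinitely many primes $p$. Then*
$$\mathrm{Vol}(M)=\mathrm{Vol}(M'),\qquad \mathrm{CS}(M)\equiv\mathrm{CS}(M')\pmod{\pi^2\mathbb Q}.$$
*For a given $M$ there are only finitely many such $M'$.*

The last assertion holds because only finitely many hyperbolic 3-manifolds have a given volume [T].

### 2.3 The class does not determine the invariants

The class $\mathfrak c_{\mathcal I_{fc}}(M)$ of [BB1, Section 7] refines $\beta(M)$. It is the formal sum of the tetrahedra of $T$ with all their decorations, taken modulo five-term relations.

Call $T$ *regular* if its tetrahedra are positively embedded regular ideal tetrahedra, that is, $w_0=w_1=e^{*i\pi/3}$. A *unipotent lift* is a homomorphism $\pi_1M\to GL(2,\mathbb C)$ that lifts the holonomy and sends peripheral elements to unipotent matrices.

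**Theorem 2.3.** *Let $M$ have a regular branched triangulation.*

1. *If there is no unipotent lift, then $\displaystyle\limsup_{N\to\infty}\frac{2\pi}N\log|H_N(M)|<\mathrm{Vol}(M)$.*
2. *If there is a unipotent lift and the peripheral classes generate $H_1(M;\mathbb Z)$, then $\displaystyle\lim_{N\to\infty}\frac{2\pi}N\log|H_N(M)|=\mathrm{Vol}(M)$.*

**Theorem 2.4.** *The figure-eight knot complement has two four-fold covers $M_1$ and $M_2$ such that $\mathfrak c_{\mathcal I_{fc}}(M_1)=\mathfrak c_{\mathcal I_{fc}}(M_2)$ and*
$$\limsup_{N\to\infty}\frac{2\pi}N\log|H_N(M_1)|<\lim_{N\to\infty}\frac{2\pi}N\log|H_N(M_2)|=\mathrm{Vol}(M_2).$$
*Hence the answer to Question 7.8 of [BB1] is negative, and Conjecture 7.9 of [BB1] is false.*

## 3 The state sums as Gaussian sums

### 3.1 The quadratic form

Write each Kronecker symbol in (2) as $N^{-1}\sum_s\zeta^{*s(x_0+x_2-x_1)}$. The summation variable is then $v=(x,s)$, with one coordinate for each of the $2n$ faces and each of the $n$ tetrahedra. On $\mathbb Z^{3n}$ put
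$$q(v)=\sum_\Delta *\Big(x_0x_3+\tfrac12x_3^2+s_\Delta(x_0+x_2-x_1)\Big),\qquad t_\Delta(v)=x_2-x_3 .$$
Let $B$ be the integral symmetric bilinear form with $B(v,v)=2q(v)$.

The sublattice
$$\Gamma_0=\{v:\ B(v,\cdot)=0,\ \ t_\Delta(v)=0\text{ for all }\Delta\}$$
is primitive. The forms $q$, $B$ and $t_\Delta$ descend to the lattice $\Gamma=\mathbb Z^{3n}/\Gamma_0$, whose rank we call $d$. Therefore
$$H_N(M)=N^{2n-d}\prod_\Delta\lambda_\Delta h(w_0')^*\cdot\Sigma_N,\qquad \Sigma_N=\sum_{v\in\Gamma/N\Gamma}\zeta^{q(v)}\prod_\Delta\omega_\Delta(t_\Delta(v)). \tag{3}$$

The *Hessian* is the symmetric bilinear form on $\Gamma\otimes\mathbb C$ given by
$$A_w=B+\sum_\Delta *\,\frac{w_0}{1-w_0}\;t_\Delta\otimes t_\Delta .$$

### 3.2 Face weights and edge equations

**Lemma 3.1.** *Let $v\in\mathbb C^{3n}$ and $r\in\mathbb C^n$ satisfy*
$$B(v,\cdot)+\sum_\Delta *\,r_\Delta t_\Delta=0. \tag{4}$$
*Give the weights $\ell=t_\Delta(v),\ r_\Delta,\ -t_\Delta(v)-r_\Delta$ to the edges of $\Delta$ that carry $w_0,w_1,w_2$ respectively. Then $\sum *\,\ell=0$ around every edge of $T$.*

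**Proof.** Evaluating (4) on the basis vector of $s_\Delta$ gives $x_1=x_0+x_2$. On $\Delta$ put
$$y_0=x_3+s,\qquad y_1=s,\qquad y_2=s+r,\qquad y_3=r-x_0-x_3. \tag{5}$$
When (4) is evaluated on the basis vector of a face, a tetrahedron having it as $F_i$ contributes $*(-1)^iy_i$. By (1), the number $y$ therefore depends only on the face.

On a face with vertices $a<b<c$, give the edges the weights
$$\mu(ab)=x,\qquad \mu(ac)=y,\qquad \mu(bc)=-x-y.$$
We claim that an edge $e$ of $\Delta$ lying in $F_i$ and $F_j$ satisfies
$$\ell(e)=(-1)^i\mu_{F_i}(e)+(-1)^j\mu_{F_j}(e).$$
Indeed, by (5) and $x_1=x_0+x_2$, the right-hand sides are
$$\begin{array}{ll}
01:\ \ x_2-x_3=t, & 23:\ \ -x_0-y_0+x_1+y_1=t,\\
12:\ \ x_0+x_3+y_3=r, & 03:\ \ y_2-y_1=r,\\
02:\ \ -x_1-y_3=-t-r,\qquad & 13:\ \ y_0-x_2-y_2=-t-r.
\end{array}$$
Multiply by $*$ and sum around an edge of $T$. By (1), the two contributions of each face cancel. ∎

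### 3.3 Nondegeneracy at the complete structure

We use two classical facts.

**Symplectic property** ([NZ], [N, Theorem 4.1]). A system of weights $\ell$ as in the conclusion of Lemma 3.1 defines a class $u\in H^1(\partial M;\mathbb C)$ by signed sums along curves on the cusp tori. When $\ell$ is an infinitesimal variation of the $\log w_j$, this class is the variation of the logarithm of the peripheral dilation factors. For two such systems, $\sum_\Delta*(t\,r'-r\,t')$ is a fixed nonzero multiple of $\int_{\partial M}u\wedge u'$.

**Infinitesimal rigidity** ([G]; see also [Ka, Section 8.8]). A first order deformation of the holonomy of $M$ that keeps all peripheral traces constant is a conjugation.

**Proposition 3.2.** *The form $A_w$ is nondegenerate.*

**Proof.** Let $v\in\mathbb C^{3n}$ satisfy $A_w(v,\cdot)=0$. Put $t=t_\Delta(v)$ and $r=t\,w_0/(1-w_0)$. Then (4) holds for $(v,r)$, and also for $(\bar v,\bar r)$, since $B$ and the $t_\Delta$ are real. Thus
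$$\sum_\Delta*(t\bar r-r\bar t)=-B(\bar v,v)+B(v,\bar v)=0.$$
By Lemma 3.1 and the symplectic property,
$$\int_{\partial M}u\wedge\bar u=0. \tag{6}$$

We have $d\log w_1=\frac{w_0}{1-w_0}\,d\log w_0$. So Lemma 3.1 says that the moduli $w_j(1+\epsilon\ell_j)$ solve the edge equations over $\mathbb C[\epsilon]/(\epsilon^2)$. Developing them gives a first order deformation of the holonomy, together with an equivariant deformation of the vertices of the universal cover $\widetilde T$.

A peripheral element $\gamma$ fixes its deformed vertex with multiplier $1+\epsilon u(\gamma)$. Its trace is therefore constant to first order. By rigidity we may conjugate so that the holonomy is undeformed and only the vertices move.

Choose a coordinate $z$ on $\mathbb{CP}^1$ that vanishes at a given parabolic point. Its stabilizer acts by $z\mapsto z/(1+\tau(\gamma)z)$, where $\tau$ embeds the stabilizer as a lattice in $\mathbb C$. If the vertex moves to $\epsilon\dot z$, the multiplier there is $1-2\epsilon\tau(\gamma)\dot z$. So $u=-2\dot z\,\tau$ on this cusp, and
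$$\int_{\partial M}u\wedge\bar u=4\sum_{\text{cusps}}|\dot z|^2\int\tau\wedge\bar\tau .$$
The numbers $i\int\tau\wedge\bar\tau$ are real and nonzero. They all have the same sign, because the holonomy is that of an oriented hyperbolic structure.

By (6), every $\dot z$ vanishes. The moduli are then undeformed, so $t=r=0$, and (4) gives $B(v,\cdot)=0$. Hence $v\in\Gamma_0\otimes\mathbb C$. ∎

## 4 Stationary phase at a prime

Let $N=p=2m+1$ be prime. Take a number field $K$ containing $\zeta$, the $w_j'$ and a square root $\varpi$ of $\zeta-1$. Fix a prime of $K$ above $p$, with valuation ring $\mathcal O$, maximal ideal $\mathfrak m$ and residue field $k$. Normalize the valuation by $\mathrm{val}(\varpi)=1$, so that $\mathrm{val}(p)=2(p-1)$.

Let $A'$ be the form obtained from $A_w$ by replacing each $w_0$ with $w_0'$. Determinants are taken in a basis of $\Gamma$.

**Proposition 4.1.** *Suppose that all $w_0$ and $1-w_0$ are units of $\mathcal O$. Then $(p\,\varpi^{1-p})^{-d}\,\Sigma_p$ belongs to $\mathcal O$, and*
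$$(p\,\varpi^{1-p})^{-d}\,\Sigma_p\equiv\frac{(\det A')^m}{(2^m\,m!)^d}\pmod{\mathfrak m}.$$

### 4.1 An algebra of functions

On $(\mathbb Z/p)^d$, with coordinates $v_1,\dots,v_d$, put $T_i=(\zeta^{v_i}-1)/\varpi$. The monomials $T^a$ with $0\le a_i\le p-1$ form a basis of the $K$-valued functions. Let $\mathcal A_d$ be their $\mathcal O$-span.

The relation $(1+\varpi T_i)^p=1$ reads
$$T_i^p=-\sum_{j=1}^{p-1}\binom pj\varpi^{j-p}T_i^j ,$$
and all coefficients on the right lie in $\mathfrak m$. So $\mathcal A_d$ is a ring, and
$$\mathcal A_d/\mathfrak m\mathcal A_d=k[T_1,\dots,T_d]/(T_1^p,\dots,T_d^p).$$
We denote reduction by a bar. We need three properties.

(a) If $\ell=\sum\ell_iv_i$ is an integral linear form, then $(\zeta^\ell-1)/\varpi$ lies in $\mathcal A_d$ and reduces to $\ell(T)=\sum\ell_iT_i$. So pull-back by $\ell$ maps $\mathcal A_1$ to $\mathcal A_d$, and reduces to the substitution $T\mapsto\ell(T)$.

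(b) In one variable, $T(v+1)=T+\varpi+\varpi^2T$. So for $\phi\in\mathcal A_1$, the function $(\phi(v+1)-\phi(v))/\varpi$ lies in $\mathcal A_1$ and reduces to $d\bar\phi/dT$.

(c) For $0\le j\le p-1$ we have $\sum_v(\zeta^v-1)^j=(-1)^jp$. So for $\phi\in\mathcal A_d$, the number $(p\varpi^{1-p})^{-d}\sum_v\phi(v)$ lies in $\mathcal O$. It reduces to the coefficient of $\prod_iT_i^{p-1}$ in $\bar\phi$.

Put $E(z)=\sum_{j=0}^m z^j/j!$.

**Lemma 4.2.** *Let $\phi:\mathbb Z/p\to K$ satisfy $\phi(0)=1$ and $\phi(v+1)=R(v)\phi(v)$, where*
$$R\in1+\varpi\,(aT+\mathfrak m\mathcal A_1),\qquad a\in\mathcal O.$$
*Then $\phi\in\mathcal A_1$ and $\bar\phi=E(\bar aT^2/2)$.*

**Proof.** Write $\phi=\kappa\psi$ with $\kappa\in K$, $\psi\in\mathcal A_1$ and $\bar\psi\ne0$. By (b), $d\bar\psi/dT=\bar aT\bar\psi$. Comparing the coefficients of $T^0,\dots,T^{p-2}$ gives
$$\bar\psi=\bar\psi_0\,E(\bar aT^2/2),$$
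where $\psi_0$ is the constant coefficient of $\psi$. So $\psi_0=\psi(0)$ is a unit. Since $\phi(0)=1$, we have $\kappa=\psi_0^{-1}$. ∎

### 4.2 Proof of Proposition 4.1

For an integer $a$, Lemma 4.2 applies to $\phi(v)=\zeta^{av^2/2}$, since $R=\zeta^{a/2}(1+\varpi T)^a$.

It also applies to $\omega_\Delta$. Indeed $(1-w_0')^p\equiv1-w_0$ modulo $p$, so $1-w_0'$ is a unit. The unit $\eta=w_1'(1-w_0')$ satisfies $\eta^p\equiv1$, and hence $(\eta-1)^p\equiv0$, modulo $p$. Therefore
$$\mathrm{val}(\eta-1)\ge\frac{2(p-1)}p>1,$$
that is, $\eta\in1+\varpi\mathfrak m$. Now
$$w_1'(1-w_0'\zeta^v)=\eta\Big(1-\frac{w_0'}{1-w_0'}\,\varpi T\Big),$$
and replacing $\zeta^v$ by $\zeta^{v+1}$ changes this only by an element of $\varpi^2\mathcal A_1$. So the hypothesis of the lemma holds with $a=*\,w_0'/(1-w_0')$.

The form $q$ is an integral combination of halves of squares of integral linear forms on $\Gamma$. By (a), the summand of $\Sigma_p$ therefore lies in $\mathcal A_d$. Its reduction is a product
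$$P=\prod_jE\big(\bar a_j\,\ell_j(T)^2/2\big),\qquad\text{where }\ \sum_ja_j\,\ell_j\otimes\ell_j=A'.$$
Since $\ell_j(T)^p=0$, we have
$$\partial_iP=(\bar A'T)_i\,P,\qquad P(0)=1. \tag{7}$$
These conditions determine $P$. Indeed, the lowest homogeneous part of the difference of two solutions is killed by every $\partial_i$. As all exponents are less than $p$, it is constant, and so it is zero.

A linear change of variables of determinant one over $k$ preserves the ideal $(T_1^p,\dots,T_d^p)$. It also fixes $\prod T_i^{p-1}$, as one checks on elementary matrices. We may therefore assume that $\bar A'$ is diagonal, with entries $\alpha_i$. Then (7) gives $P=\prod_iE(\alpha_iT_i^2/2)$, whose top coefficient is
$$\prod_i\frac{(\alpha_i/2)^m}{m!}.$$
Property (c) finishes the proof. ∎

**Proof of Theorem 2.1(1).** By Proposition 3.2, $\det A_w$ is a nonzero algebraic number. So for all but finitely many $p$, the numbers $w_0$, $1-w_0$ and $\det A_w$ are units at the primes above $p$.

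The determinant is an integral polynomial in the numbers $w_0/(1-w_0)$. Applying Frobenius gives
$$(\det A')^p\equiv\det A_w\pmod{\mathfrak m}.$$
Thus $\Sigma_p\neq0$ by Proposition 4.1. The other factors in (3) are nonzero. ∎

## 5 Kummer classes

Let $\mathcal B(F)$ be the Bloch group of the number field $F$. It is finitely generated. By Borel's theorem, an element is torsion exactly when its Bloch–Wigner volume vanishes under every embedding $F\to\mathbb C$. Also, $\mathcal P(\mathbb C)$ is torsion free. See [S] and [NY] for these facts.

Put $D(z)=\prod_{j=1}^{p-1}(1-\zeta^{-j}z)^j$. For $w\in F\setminus\{0,1\}$, the class
$$P[w]=\frac{D(w^{1/p})}{D(1)}\in\mathbb K_p^\times/\mathbb K_p^{\times p}$$
does not depend on the chosen root. Extend $P$ multiplicatively to formal sums. We quote the following result, applied to the root of unity $\zeta^{-1}$.

**Theorem 5.1** ([CGZ, Theorem 1.2 and Section 2]). *For all but finitely many primes $p$ there is an injective homomorphism*
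$$R:\mathcal B(F)/p\mathcal B(F)\to F(\zeta)^\times/F(\zeta)^{\times p}$$
*whose composition with the natural map to $\mathbb K_p^\times/\mathbb K_p^{\times p}$ is $P$. The group $\mathrm{Gal}(F(\zeta)/F)$ acts on the image of $R$ by the inverse of the cyclotomic character.*

By Kummer theory, the kernel of the natural map in the theorem is the image of $F^\times$. The Galois group acts trivially on this kernel, and for large $p$ the cyclotomic character is nontrivial. So the kernel meets the image of $R$ trivially, and
$$P\text{ is injective on }\mathcal B(F)/p\mathcal B(F)\text{ for all large }p. \tag{8}$$

**Proof of Theorem 2.1(2).** In (3), the numbers $\lambda_\Delta$ and $\Sigma_p$ belong to $\mathbb K_p$, and they are nonzero for large $p$. Moreover $h(w_0')^p=D(w_0')/D(1)$. Hence $H_p(M)^p\in\mathbb K_p^\times$, and
$$H_p(M)^p\equiv P\Big(\sum_\Delta*\,[w_0]\Big)\pmod{\mathbb K_p^{\times p}}. \tag{9}$$
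The same holds for $M'$.

The Bloch invariant of a cusped manifold has zero Dehn invariant [NY]. So there is an integer $e\geq1$, independent of $p$, such that $e$ times the difference of the formal sums for $M$ and $M'$ defines an element $\xi\in\mathcal B(F)$.

Let $p$ be large and prime to $e$. Since $\zeta\in\mathbb K_p$, the ratio $H_p(M)/H_p(M')$ lies in $\mathbb K_p$ exactly when its $p$th power is a $p$th power in $\mathbb K_p$. By (9) this means $P(\xi)=1$. By (8) it means $\xi\in p\mathcal B(F)$. Since $\mathcal B(F)$ is finitely generated, for large $p$ this holds exactly when $\xi$ is torsion.

If $\xi$ is torsion, then $\beta(M)=\beta(M')$, because $\mathcal P(\mathbb C)$ is torsion free. Conversely, suppose $\beta(M)=\beta(M')$. Applying automorphisms of $\mathbb C$ to this equality shows that the volume of $\xi$ vanishes under every embedding of $F$. So $\xi$ is torsion. ∎

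Corollary 2.2 follows, because the phase ambiguity lies in $\mathbb K_p$.

**Remark 5.2.** Sections 4 and 5 use nothing about $f$ and $c$ beyond the equation $(w_j')^p=w_j$. So Theorem 2.1 holds for arbitrary choices of the cohomological weights, and not only for the normalized ones.

## 6 Regular triangulations

In this section $T$ is regular, so that $\mathrm{Vol}(M)=nv_3$, where $v_3$ is the volume of the regular ideal tetrahedron. Following [BB1, Remark 6.12], take $f=-*c$ with $c$ normalized. Then
$$w_j'=\exp\frac{\log w_j-2\pi i*c_j}{N}=1+O(1/N).$$

A Riemann sum gives
$$\frac1N\log|g(w_0')|\longrightarrow\int_0^1 s\log(2\sin\pi s)\,ds=0.$$
Also $|g(1)|=\sqrt N$, and $|\lambda_\Delta|$ is bounded above and below. So $H_N(M)$ and $\Sigma_N$ have the same growth rate.

Let $\mathrm D_2$ be the Bloch–Wigner function. In the same way, uniformly in $k$,
$$\frac{2\pi}N\log|\omega_\Delta(k)|=*\,\mathrm D_2(e^{2\pi ik/N})+o(1). \tag{10}$$
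The function $*\,\mathrm D_2$ attains its maximum $v_3$ on the unit circle only at $w_0$. We write $t=(t_\Delta)$, and let $\theta^0\in(\mathbb R/\mathbb Z)^n$ be the point with $e^{2\pi i\theta^0_\Delta}=w_0$. We call $\theta^0$ the *peak*.

### 6.1 Stationary points and unipotent lifts

The map $v'\mapsto(-1)^{2q(v')}$ is a character of $\mathbb Z^{3n}$. Call $v\in\mathbb R^{3n}/\mathbb Z^{3n}$ *stationary* if $t(v)=\theta^0$ and
$$(-1)^{2q(v')}\,e^{2\pi iB(v,v')}\prod_\Delta w_1^{\,*t_\Delta(v')}=1\qquad\text{for all }v'\in\mathbb Z^{3n}. \tag{11}$$

**Lemma 6.1.** *Stationary points exist if and only if there is a unipotent lift. If, in addition, the peripheral classes generate $H_1(M;\mathbb Z)$, then all stationary points have the same image in $(\Gamma\otimes\mathbb R)/\Gamma$.*

**Proof.** Put $X=e^{2\pi ix}$ and $S=e^{2\pi is}$. As in Lemma 3.1, condition (11) says that $X_1=X_0X_2$ on each tetrahedron, and that the numbers
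$$Y_0=X_3S,\qquad Y_1=S,\qquad Y_2=Sw_1,\qquad Y_3=-\frac{w_1}{X_0X_3}$$
depend only on the faces. The condition $t(v)=\theta^0$ says that $X_2/X_3=w_0$.

Direct substitution shows that these relations on a tetrahedron are equivalent to the following. There are six nonzero numbers $C_{ab}$, unique up to a common factor, such that on each face $a<b<c$
$$X=\frac{C_{ac}}{C_{bc}},\qquad Y=-\frac{C_{bc}}{C_{ab}},$$
and such that
$$w_0=\frac{C_{03}C_{12}}{C_{02}C_{13}},\qquad w_1=\frac{C_{02}C_{13}}{C_{01}C_{23}}. \tag{12}$$
(The values $X_0,X_2,X_3,Y_1,Y_2$ determine the $C_{ab}$ up to scale, and the relations give $X_1,Y_0,Y_3$.)

In the universal cover, match the common factors across faces. There is no obstruction around an edge, since the value on that edge is carried along unchanged. So a stationary point amounts to a $U(1)$-valued function $C$ on the edges of $\widetilde T$, defined up to a constant, which satisfies (12) and is multiplied by a constant under each deck transformation.

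Since $w_0+w_1^{-1}=1$, equations (12) give the Plücker relation
$$C_{02}C_{13}=C_{01}C_{23}+C_{03}C_{12}.$$
So on each tetrahedron there are vectors $V_a\in\mathbb C^2$ with $\det(V_a,V_b)=C_{ab}$, unique up to $SL(2,\mathbb C)$. They too match across faces. Going around an edge fixes two independent vectors, so again there is no obstruction.

We obtain a vector $V_a$ for each vertex $a$ of $\widetilde T$. By (12), these vectors project to the vertices of the complete structure. For each deck transformation $\gamma$ there is a unique $\rho(\gamma)\in GL(2,\mathbb C)$ with $\rho(\gamma)V_a=V_{\gamma a}$ for all $a$. Then $\rho$ lifts the holonomy. A peripheral element is projectively parabolic and fixes a vector, so it is unipotent.

Conversely, given a unipotent lift, choose a fixed vector at each cusp and extend equivariantly. The determinants $C$ satisfy (12). So does $C/|C|$, because $|w_0|=|w_1|=1$. This gives a stationary point.

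Two unipotent lifts differ by a character that is trivial on the peripheral classes. If these classes generate $H_1(M;\mathbb Z)$, the lift is unique, and the vectors are determined up to one scalar for each cusp. The set of stationary points is then connected. It is a coset of the group
$$\{v:\ t(v)\in\mathbb Z^n,\ B(v,\mathbb Z^{3n})\subset\mathbb Z\}/\mathbb Z^{3n},$$
whose identity component is $(\Gamma_0\otimes\mathbb R)/\Gamma_0$. This proves the last claim. ∎

### 6.2 Proof of Theorem 2.3

Let $\Phi(v)$ denote the summand of $\Sigma_N$.

**(1) No unipotent lift.** By Lemma 6.1 there is no stationary point. So a certain element of a torus is not in the image of the homomorphism $v\mapsto(t(v),B(v,\cdot))$. Some character of that torus is then trivial on the image and nontrivial on this element. Explicitly, there are $v'\in\mathbb Z^{3n}$ and $r\in\mathbb Z^n$ satisfying (4), such that
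$$\kappa:=(-1)^{2q(v')}\prod_\Delta w_0^{-*r_\Delta}\,w_1^{\,*t_\Delta(v')}\neq1 .$$
Note that $|\kappa|=1$.

By (4), the quotient $\Phi(v+v')/\Phi(v)$ depends only on $\theta=t(v)/N$. Near the peak it equals $R_N(\theta)$, where the $R_N$ are holomorphic and converge uniformly to a function with value $\kappa$ at $\theta^0$. Choose $\delta>0$ and $\gamma<1$ such that, for large $N$,
$$|1+R_N|\le2\gamma\quad\text{and}\quad|R_N|\le2$$
on the polydisc of radius $2\delta$ about $\theta^0$.

Let $U$ be translation by $v'$, and let $k=\lfloor\varepsilon N\rfloor$, with $\varepsilon$ small compared to $\delta$. The function $\Psi=\big(\frac{1+U}2\big)^k\Phi$ has the same sum as $\Phi$. We estimate it in two regions.

Suppose first that $t(v)/N$ is at distance at least $\delta$ from the peak. Then $\Psi(v)$ is an average of values of $\Phi$ at points whose distance from the peak is at least $\delta/2$. By (10), $|\Psi(v)|$ is exponentially smaller than $e^{Nnv_3/2\pi}$.

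Within distance $\delta$ of the peak we have $\Psi=\Phi\cdot P_k(\theta)$, where $P_0=1$ and
$$P_{j+1}(\theta)=\frac{1+R_N(\theta)}2\,P_j(\theta)+\frac{R_N(\theta)}2\Big(P_j\big(\theta+t(v')/N\big)-P_j(\theta)\Big).$$
Let $m_j$ be the supremum of $|P_j|$ on the polydisc of radius $2\delta-j\delta/k$. Cauchy's estimate gives
$$m_{j+1}\le\big(\gamma+C\varepsilon/\delta\big)\,m_j ,$$
with $C$ depending only on $v'$ and $n$. For small $\varepsilon$ the factor is less than $1$, so $m_k$ is exponentially small in $N$.

There are only $N^d$ terms. Hence $|\Sigma_N|\le e^{N(nv_3-\eta)/2\pi}$ for some $\eta>0$ and all large $N$.

**(2) A unipotent lift exists.** By (10), we may multiply $\Phi$ by a smooth cutoff in $t(v)/N$ that is supported near the peak and equal to $1$ close to it. The error is exponentially smaller than $e^{Nnv_3/2\pi}$.

Near the peak, the Euler–Maclaurin formula gives, for any $L$,
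$$\omega_\Delta(k)=\sigma_N\,e^{N\varphi_\Delta(k/N)}\big(a_N(k/N)+O(N^{-L})\big).$$
Here $|\sigma_N|=e^{Nv_3/2\pi+o(N)}$, and $a_N$ is a polynomial in $1/N$ with smooth coefficients whose constant term does not vanish. The phase is determined by
$$\varphi_\Delta'(\theta)=-*\log(1-e^{2\pi i\theta}),\qquad\varphi_\Delta(\theta^0_\Delta)=0 .$$
Its real part is nonpositive and vanishes only at the peak. Also
$$\zeta^{q(v)}=(-1)^{2q(v)}\,e^{2\pi iN\,q(v/N)}.$$

Use a partition of unity on $(\Gamma\otimes\mathbb R)/\Gamma$, and apply Poisson summation to each piece. Up to the factors $\sigma_N$ and $N^d$, we get a sum of integrals with phases
$$2\pi i\,q(z)+\sum_\Delta\varphi_\Delta(t_\Delta(z))+2\pi i\,\nu(z).$$
Here $\nu$ runs over the linear forms with $e^{2\pi i\nu(v')}=(-1)^{2q(v')}$ for all $v'\in\Gamma$.

A real point $z$ is a critical point with zero real part, for some $\nu$, exactly when it is stationary, and then $\nu$ is unique. By Lemma 6.1 there is exactly one such point. The Hessian there is $2\pi iA_w$, which is nondegenerate by Proposition 3.2.

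By [H, Theorem 7.7.5], this point contributes $N^{-d/2}(C+o(1))$ with $|C|$ a positive constant. By [H, Theorem 7.7.1], all other contributions decay faster than any power of $N$, summably in $\nu$. Taking $L$ large, we obtain
$$|\Sigma_N|=e^{Nnv_3/2\pi+o(N)}.\qquad∎$$

### 6.3 Proof of Theorem 2.4

Let $M_0$ be the figure-eight knot complement, with its regular branched triangulation by two tetrahedra. A normalized flattening and charge lift to normalized ones on any finite cover. So every four-fold cover has class $4\,\mathfrak c_{\mathcal I_{fc}}(M_0)$, and Theorem 2.3 applies to it.

Write $\pi_1M_0=\Pi\rtimes\langle\mu\rangle$. Here $\Pi=\langle a,b\rangle$ is the group of the punctured torus fibre, and $[a,b]$ is the longitude. The meridian $\mu$ acts on $H_1(\Pi)=\mathbb Z^2$ by a matrix $\mathsf A$ with $\det(\mathsf A-I)=-1$.

**The cover $M_1$.** Let $M_1$ be the four-fold cyclic cover. Its group contains $a$ and $b$. In any lift to $GL(2,\mathbb C)$, the image of $[a,b]$ has determinant one and is projectively parabolic, so its trace is $\pm2$. The trace is not $2$, since otherwise $a$ and $b$ would have a common fixed point. So there is no unipotent lift, and Theorem 2.3(1) applies.

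**The cover $M_2$.** By [Ri], the holonomy of $M_0$ lifts to a representation $\rho_0$ sending two generating meridians, the first being $\mu$, to
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-\omega&1\end{pmatrix},$$
where $\omega$ is a primitive cube root of unity. Reduction modulo $\sqrt{-3}$ maps $\pi_1M_0$ onto $SL(2,\mathbb F_3)$. Let $G$ be the preimage of the upper triangular subgroup. It has index four. Let $M_2$ be the corresponding cover.

The upper left entry of the reduction defines a character $\psi:G\to\mathbb F_3^\times=\{\pm1\}$. For a peripheral $\gamma\in G$, the matrix $\rho_0(\gamma)$ has a double eigenvalue $\pm1$. Reducing modulo $\sqrt{-3}$ shows that this eigenvalue is $\psi(\gamma)$. So $\psi\otimes\rho_0$ is a unipotent lift.

The commutator subgroup $\Pi$ of $\pi_1M_0$ maps onto the quaternion subgroup of $SL(2,\mathbb F_3)$. That subgroup acts on $\mathbb P^1(\mathbb F_3)$ through a simply transitive action of $(\mathbb Z/2)^2$. Since $\mu\in G$, it follows that
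$$G=\Pi'\rtimes\langle\mu\rangle,\qquad\Pi'=\ker\big(\Pi\to H_1(\Pi;\mathbb Z/2)\big).$$
The group $\Pi'$ is the group of a four-punctured torus. Killing the loops around the punctures leaves the lattice $2\mathbb Z^2$, on which $\mu$ acts by $\mathsf A$. Killing $\mu$ as well leaves $\mathrm{coker}(\mathsf A-I)=0$.

Thus the peripheral classes generate $H_1(M_2;\mathbb Z)$, and Theorem 2.3(2) applies. ∎

## 7 Two open problems

The argument given for $M_1$ applies to $M_0$ itself, in agreement with the zero growth rate found in [BA] for the normalized weights. It suggests that for any triangulation the weights must be adapted to the lifts of the holonomy before one can expect the volume to appear.

**Question 7.1.** Does every cusped manifold admit cohomological weights, in the sense of [BB2], for which the QHI grow at the rate $\mathrm{Vol}(M)/2\pi$?

For triples $(W,L,\rho)$ with $W$ closed, the Hessian is degenerate, because the vertices of the developed triangulation can be moved freely. So Proposition 4.1 does not give nonvanishing there.

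**Question 7.2.** Let $W$ be closed hyperbolic with holonomy $\rho$, and let $L$ be a link with homotopically nontrivial components. Is $H_p(W,L,\rho)\neq0$ for all large primes $p$?

If so, the argument of Section 5 shows that these invariants determine the volume of $W$.
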